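\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ai}{\mathcal A}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Ki}{\mathcal K}
\newcommand{\Wi}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\seg}[1]{\langle #1\rangle}
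\newcommand{\di}{\mathrm d}

\begin{document}

\title{Tightness of random compact sets of cadlag paths\\ in general state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freeman and Swart characterised J1 and M1 tightness for random compact sets of real-valued cadlag paths. We extend their theorem to every metrisable state space and to the Skorokhod topology of every proper betweenness. We then determine which families of test functions reduce the problem to the real line, and how many functions are needed. For the J1 topology over $\R^d$, the least number of continuous functions is $2d-1$. Over locally compact separable spaces of dimension $d\geq1$, the possible values are exactly the integers from $2d-1$ to $3d+1$. For the strong M1 topology over $\R^d$ with $d\geq2$, no finite number suffices. As an application, we prove that rescaled heavy-tailed Poisson trees are J1 tight in every dimension.
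\end{abstract}

\noindent
{\it MSC 2020.} Primary: 60B10; Secondary: 60G07, 54F45.\\
{\it Keywords.} Tightness, Skorokhod topology, path space, betweenness, Cram\'er--Wold device, covering dimension, Poisson tree.

\tableofcontents

\section{Main results}

\subsection{Introduction}

Limit theorems for large systems of paths are often best phrased in terms of one random object, the set formed by all the paths. For the Brownian web \cite{FINR04} this set is compact and its elements are continuous, while models with heavy tails, such as the one in \cite{MRV19}, lead to paths that jump. In either case, the usual first step towards convergence in law is a proof of tightness.

Freeman and Swart \cite{FSa} constructed a space of cadlag paths with varying time domains over an arbitrary metrisable space $\X$. They attached a Skorokhod topology to each proper \emph{betweenness} on $\X$, which is a rule for filling in jumps. The J1 and M1 topologies are special cases. In \cite[Thm~1.3]{FSb} they gave necessary and sufficient conditions for J1 and M1 tightness of random compact sets of paths when $\X$ is the extended real line. These conditions concern crossings of intervals, and so depend on the order of the line.

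Theorem~\ref{T:tight} below covers all spaces and all proper betweennesses. It says that, given compact containment, tightness can be verified one triple of points at a time: if $y$ is not between $x$ and $z$, then it must be unlikely that any path passes close to $x$, $y$ and $z$ in rapid succession. The proof is short. It follows the scheme of \cite[Section~3]{FSb}, with finite subcovers in place of a grid of intervals, and rests on the compactness theorems of \cite{FSa}.

The local form of this criterion lets us settle how far the one-dimensional theorem can be carried by projecting paths to the line. Theorem~\ref{T:test} characterises the families of functions for which this works. Theorem~\ref{T:number}, which requires the most work, concerns the least size of such a family in the J1 case. For $\R^d$ it is $2d-1$, even if arbitrary continuous functions are allowed. For compact spaces of dimension $d\geq1$ it can be any integer from $2d-1$ to $3d+1$, and nothing else. Theorem~\ref{T:M1} shows that the strong M1 topology has no finite reduction.

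For a single random path, there are well-known sufficient conditions of this kind. Jakubowski \cite{Jak86} showed that under compact containment one may use, for J1, any family of continuous functions that separates points and is closed under addition; see also \cite{Mit83,Kou16}. In $\R^d$, the $d(d+1)/2$ coordinates and sums of two coordinates suffice \cite[Chapter~3, Problem~22]{EK86}. Reductions of M1 topologies to the family of all linear functionals appear in \cite[Section~12.7]{Whi02} and \cite{Led16}. For linear functionals, our J1 condition is the complement property of real phase retrieval, where the number $2d-1$ is familiar \cite{BCE06}. Our lower bounds for nonlinear functions use a projection theorem of N\"obeling (see \cite{Ste83}). This was suggested by Sternfeld's work on the number of functions in Kolmogorov's superposition theorem \cite{Ste85}. We are not aware of earlier results on the least number of continuous tests for tightness, even for a single path.

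Section~\ref{S:appl} contains two applications, which are proved where they are stated. The first is to the classical Skorokhod space. The second extends the tightness of heavy-tailed Poisson trees \cite[Prop.~2.5]{FSb} from dimension one to all dimensions, and from M1 to J1. Theorems \ref{T:ctight}--\ref{T:test} and \ref{T:M1} are proved in Section~\ref{S:proofs}, and Theorem~\ref{T:number} in Section~\ref{S:number}.

\subsection{Path space}

The definitions in this subsection come from \cite{FSa}. Let $\X$ be a nonempty metrisable space, let $\rho$ be a metric for it, and write $\ov\R:=[-\infty,\infty]$. For any metrisable $E$, we denote by $\Ki_+(E)$ the space of its nonempty compact subsets with the Hausdorff topology.

A \emph{path} $\pi$ consists of a nonempty closed set $\hat I_\pi\subset\ov\R$, its \emph{extended domain}, together with points $\pi(t-),\pi(t+)\in\X$ for each $t\in I_\pi:=\hat I_\pi\cap\R$. We require that $\pi(s\pm)\to\pi(t-)$ when $s\in I_\pi$ approaches $t$ strictly from below, and $\pi(s\pm)\to\pi(t+)$ when it does so strictly from above. The symbols $t\pm$ are called \emph{split times}. They are ordered first by $t$ and then by the rule $t-<t+$. We write $\Pi(\X)$ for the set of paths, and $\Pi_{\rm c}(\X)$ for the set of those with $\pi(t-)=\pi(t+)$ for all $t\in I_\pi$.

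A \emph{betweenness} assigns to all $x,z\in\X$ a \emph{segment} $\seg{x,z}=\seg{z,x}\subset\X$ containing $x$, in such a way that
\[
\seg{x,y}\cap\seg{y,z}=\{y\}\quad\mbox{and}\quad\seg{x,y}\cup\seg{y,z}=\seg{x,z}\qquad\big(y\in\seg{x,z}\big).
\]
In particular $\seg{x,x}=\{x\}$. The segment $\seg{x,z}$ is totally ordered from $x$ to $z$ by letting $y$ precede $y'$ when $y\in\seg{x,y'}$. A betweenness is \emph{proper} if $(x,z)\mapsto\seg{x,z}$ is a continuous map into $\Ki_+(\X)$.

Give $(\X\times\R)\cup\{(\ast,-\infty),(\ast,\infty)\}$ the metrisable topology in which $(x_n,t_n)\to(x,t)$ means that $t_n\to t$ and, if $t$ is finite, $x_n\to x$. For a proper betweenness, the \emph{filled graph}
\[
\ov\pi:=\big\{(x,t):t\in I_\pi,\ x\in\seg{\pi(t-),\pi(t+)}\big\}\cup\big\{(\ast,t):t\in\hat I_\pi\setminus I_\pi\big\}
\]
is a compact subset of this space. Let $\preceq$ order it first by time and then along segments, and set $\ov\pi^{\seg2}:=\{(a,b)\in\ov\pi\times\ov\pi:a\preceq b\}$. The \emph{Skorokhod topology} of the betweenness is the metrisable topology on $\Pi(\X)$ in which
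\begin{equation}\label{conv}
\pi_n\to\pi\quad\mbox{if and only if}\quad\ov\pi_n^{\seg2}\to\ov\pi^{\seg2}\mbox{ in the Hausdorff topology;}
\end{equation}
see \cite[Thm~1.9]{FSa}. The trivial betweenness $\seg{x,z}=\{x,z\}$ gives the \emph{J1 topology}. Intervals in $\R$ or $\ov\R$ give the \emph{M1 topology}, and straight segments in a normed space give the \emph{strong M1 topology}. Further examples come from uniquely geodesic spaces with compact closed balls. On $\Pi_{\rm c}(\X)$ all these topologies agree.

\subsection{Tightness for random compact sets of paths}

Let $\Ai\subset\Pi(\X)$, $T,\de>0$ and $k\in\{2,3\}$. We write
\[
R_T(\Ai):=\big\{\pi(t\pm):\pi\in\Ai,\ t\in I_\pi\cap[-T,T]\big\}.
\]
We let $\De^k_{T,\de}(\Ai)\subset\X^k$ be the set of all $(\pi(\tau_1),\ldots,\pi(\tau_k))$, where $\pi\in\Ai$ and $\tau_1\leq\cdots\leq\tau_k$ are split times whose real parts $t_i$ lie in $I_\pi\cap[-T,T]$ and satisfy $t_k-t_1\leq\de$.

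A family $(\Ai_\ga)_{\ga\in\Ga}$ of random compact sets of paths is called \emph{tight} if its laws are tight. It satisfies \emph{compact containment} if
\begin{equation}\label{cc}
\forall T,\eta>0\ \exists\mbox{ compact }K\subset\X\mbox{ such that }\sup_{\ga\in\Ga}\P\big[R_T(\Ai_\ga)\not\subset K\big]\leq\eta.
\end{equation}
We say that the family \emph{avoids} a point $w\in\X^k$ if for each $T>0$ there is a neighbourhood $O$ of $w$ such that
\begin{equation}\label{avoid}
\lim_{\de\to0}\sup_{\ga\in\Ga}\P\big[\De^k_{T,\de}(\Ai_\ga)\cap O\neq\emptyset\big]=0.
\end{equation}
In (\ref{cc}) and (\ref{avoid}) we read $\P$ as outer probability, so measurability of the events plays no role. We assume neither separability nor completeness of $\X$. The first theorem generalises \cite[Thm~1.2]{FSb}.

\begin{theorem}[Continuous paths in a general space]\label{T:ctight}
Let $\X$ be metrisable. A family of $\Ki_+(\Pi_{\rm c}(\X))$-valued random variables is tight if and only if it satisfies compact containment and avoids each pair $(x,y)$ with $x\neq y$.
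\end{theorem}

For paths with jumps, triples take the place of pairs.

\begin{theorem}[Cadlag paths in a general space]\label{T:tight}
Let $\X$ be a metrisable space with a proper betweenness, and give $\Pi(\X)$ the associated Skorokhod topology. A family of $\Ki_+(\Pi(\X))$-valued random variables is tight if and only if
\begin{enumerate}
\item it satisfies compact containment, and
\item it avoids each triple $(x,y,z)$ with $y\notin\seg{x,z}$.
\end{enumerate}
In that case, (\ref{avoid}) holds for every $T$ and every compact set $O$ of such triples.
\end{theorem}

To recover \cite[Thm~1.3]{FSb}, take $\X=\ov\R$, so that (i) is automatic. The M1 condition of that theorem is (\ref{avoid}) for the compact sets
\[
\{x\vee z\leq r,\ r+\eps\leq y\}\quad\mbox{and}\quad\{y\leq r,\ r+\eps\leq x\wedge z\}\qquad(r\in\R,\ \eps>0).
\]
These consist of triples with $y$ outside the interval between $x$ and $z$, and their interiors cover all such triples. The additional J1 condition is (\ref{avoid}) for the sets $\{x\leq r,\ r+\eps\leq y\leq r+2\eps,\ r+3\eps\leq z\}$ and their images under $x\leftrightarrow z$. These play the same role for strictly monotone triples.

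\subsection{Reduction to real-valued paths}

Let $\X$ and $\Y$ be metrisable spaces with proper betweennesses. A \emph{test function} is a continuous map $f\colon\X\to\Y$ such that $f(\seg{x,z})\subset\seg{f(x),f(z)}$ for all $x,z$. If $\X$ has the trivial betweenness, then every continuous map is a test function. Let $f\circ\pi$ be the path with extended domain $\hat I_\pi$ and values $f(\pi(t\pm))$, and put $f(\Ai):=\{f\circ\pi:\pi\in\Ai\}$. By Lemma~\ref{L:image} below, tightness of $(\Ai_\ga)$ implies tightness of $(f(\Ai_\ga))$.

We say that a nonempty family of test functions $f_j\colon\X\to\Y_j$ \emph{determines tightness} if the converse holds: every family $(\Ai_\ga)$ of $\Ki_+(\Pi(\X))$-valued random variables such that $(f_j(\Ai_\ga))_{\ga\in\Ga}$ is tight for each $j$ is itself tight. If this is required only of families satisfying (\ref{cc}), we say that $(f_j)$ \emph{determines tightness under compact containment}.

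\begin{theorem}[Families that determine tightness]\label{T:test}
A family $(f_j)$ of test functions determines tightness under compact containment if and only if, for all $x,y,z\in\X$,
\begin{equation}\label{sep}
y\notin\seg{x,z}\quad\Longrightarrow\quad f_j(y)\notin\seg{f_j(x),f_j(z)}\mbox{ for some }j.
\end{equation}
A finite or countable family determines tightness if and only if (\ref{sep}) holds and the map $f=(f_j)\colon\X\to\prod_j\Y_j$ is a closed embedding.
\end{theorem}

When $\X$ and all $\Y_j=\R$ have the trivial betweenness, we speak of \emph{determining J1 tightness}. Condition (\ref{sep}) then reads
\begin{equation}\label{J}
x\neq y\neq z\quad\Longrightarrow\quad f_j(x)\neq f_j(y)\neq f_j(z)\mbox{ for some }j,
\end{equation}
where $x=z$ is allowed. Let $N(\X)$ be the least number of continuous real functions that determine J1 tightness, with $N(\X):=\infty$ if no finite family does. Dimension always means covering dimension.

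\begin{theorem}[Number of tests for the J1 topology]\label{T:number}
Let $\X$ be metrisable.
\begin{enumerate}
\item Some countable family of continuous real functions determines J1 tightness if and only if $\X$ is Polish.
\item One has $N(\X)<\infty$ if and only if $\X$ is locally compact, separable and finite dimensional. In that case
\[
2\dim\X-1\leq N(\X)\leq3\dim\X+1.
\]
\item For $d\geq1$ one has $N(\R^d)=N([0,1]^d)=2d-1$. The minimum is attained by any $2d-1$ linear functionals of which every $d$ are linearly independent.
\item For all integers $d\geq1$ and $2d-1\leq m\leq3d+1$, there is a compact $\X$ with $\dim\X=d$ and $N(\X)=m$.
\end{enumerate}
\end{theorem}

The lower bounds use only (\ref{J}), so they remain valid when compact containment is granted. The strong M1 topology behaves differently.

\begin{theorem}[Number of tests for the strong M1 topology]\label{T:M1}
Let $d\geq2$, and give $\Pi(\R^d)$ the strong M1 topology and $\Pi(\R)$ the M1 topology. The linear functionals with rational coefficients determine tightness, but no finite family of real test functions does. In fact, for arbitrary functions $f_1,\ldots,f_m\colon\R^d\to\R$, there are uniformly bounded step paths $\pi_n$ such that $\{f_j\circ\pi_n:n\geq1\}$ is precompact for each $j$ while $\{\pi_n:n\geq1\}$ is not.
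\end{theorem}

\section{Applications}\label{S:appl}

\subsection{The classical Skorokhod space}

We identify $D_{[0,\infty)}(\X)$ with the set of paths that have extended domain $[0,\infty]$ and no jump at time zero. The J1 topology of $\Pi(\X)$ induces the usual one on this set \cite[Thm~1.4]{FSa}. The number $N(\X)$ has the same meaning in this setting.

\begin{cor}[Tests for single processes]
Continuous functions $f_1,\ldots,f_m\colon\X\to\R$ determine J1 tightness if and only if every family $(X_\ga)$ of $D_{[0,\infty)}(\X)$-valued random variables for which each $(f_j\circ X_\ga)$ is J1 tight on $D_{[0,\infty)}(\R)$ is J1 tight on $D_{[0,\infty)}(\X)$. In particular, for processes in $\R^d$ the least number of such functions is $2d-1$.
\end{cor}

\begin{proof}
Suppose that the $f_j$ determine J1 tightness. For compact sets $\Ci_j\subset D_{[0,\infty)}(\R)$, put $\Ci:=\{\pi\in\Pi(\X):f_j\circ\pi\in\Ci_j\ \forall j\}$. This set is closed by Lemma~\ref{L:image}. It is precompact because the deterministic family $(\{\pi\})_{\pi\in\Ci}$ has tight images and is therefore tight. It lies in $D_{[0,\infty)}(\X)$ because the $f_j$ separate points. Now use $\P[X_\ga\notin\Ci]\leq\sum_j\P[f_j\circ X_\ga\notin\Ci_j]$.

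If the $f_j$ do not determine J1 tightness, then the proof of Theorem~\ref{T:test} gives a counterexample made of single deterministic paths in $D_{[0,\infty)}(\X)$ that are constant on $[0,1)$. The cluster points of their images lie in $D_{[0,\infty)}(\R)$, so this is also a counterexample in the classical setting.
\end{proof}

\subsection{Heavy-tailed Poisson trees in any dimension}

Let $d\geq1$ and $0<\alpha<2$, and let $\mu$ be a finite measure on $(0,\infty)$ with
\[
\lim_{R\to\infty}R^\alpha\int_{(R,\infty)}r^d\,\mu(\di r)\in(0,\infty).
\]
For $n\geq1$ set $\mu_n(A):=n^{1+d/\alpha}\mu(n^{1/\alpha}A)$. On a complete probability space, let $P_n$ be a Poisson point process on $\R^d\times\R\times(0,\infty)$ with intensity $\di x\,\di t\,\mu_n(\di r)$. We call $(x,t,r)\in P_n$ an \emph{event}. At time $t$, it moves every particle in the closed ball with centre $x$ and radius $r$ to the point $x$. Particles do not move otherwise. Let $\pi^n_{x,s}$ be the path, with extended domain $[s,\infty]$, of a particle that is at $x$ at the split time $s-$, and let $W_n:=\{\pi^n_{x,s}:x\in\R^d,\ s\in\R\}$.

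Almost surely all these paths are well defined. Indeed, events have distinct times, and only finitely many of their balls meet a bounded region in a bounded time interval. After its first jump, a path follows one of the countably many paths that start at the centre and time of an event, and each of these is a compound Poisson process.

Let $\X$ be the one-point compactification of $\R^d$. For $d=1$ we also allow $\X=\ov\R$, which gives the model of \cite[Section~2.2]{FSb}. Let $\Wi_n$ be the J1 closure of $W_n$ in $\Pi(\X)$.

\begin{theorem}[J1 tightness of Poisson trees]\label{T:trees}
The sets $\Wi_n$ are almost surely compact, and $(\Wi_n)_{n\geq1}$ is tight with respect to the J1 topology on $\Pi(\X)$.
\end{theorem}

The argument in \cite{FSb} uses that paths on the line do not cross. We instead combine a bound on the density of particles with chaining over the age of a path, in the spirit of \cite{BMSV06}. Let $B_L$ be the closed ball of radius $L$ around the origin and $b$ the volume of $B_1$. The positive constants $c,C$ may change from line to line, but never depend on $n$ or on the scale index $k$. The functions $H_n(R):=\int_{(R,\infty)}r^d\mu_n(\di r)$ satisfy $H_n(R)=nH_1(n^{1/\alpha}R)$ and $H_1(0)<\infty$. Hence, for all $R>0$,
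\begin{equation}\label{H}
c\,(R\vee n^{-1/\alpha})^{-\alpha}\leq H_n(R)\leq CR^{-\alpha},\qquad
\int_{(0,R]}r^{d+2}\mu_n(\di r)\leq\int_0^R2sH_n(s)\,\di s\leq CR^{2-\alpha}.
\end{equation}

\begin{lemma}[Density of old particles]\label{L:dens}
For $s\leq t$ let $\xi_{s,t}:=\{\pi^n_{x,u}(t+):(x,u,r)\in P_n,\ u\leq s\}$. For $s<t$, the intensity of this stationary point process is at most $C(t-s)^{-d/\alpha}$.
\end{lemma}

\begin{proof}
Fix $s$ and call the intensity $q(t)$. Each point of $\xi_{s,t}$ is the centre of an event that has not been covered by a later event up to time $t$. Thus
\[
q(t)\leq\frac{\mu_n((0,\infty))}{bH_n(0)}=Cn^{d/\alpha}.
\]
An event removes the points in its ball and, if there were any, creates one at its centre. Counting creations and removals in a unit cube with the compensation formula, we find that $q$ is absolutely continuous, with
\[
q'(t)=\int\Big(\P[\xi_{s,t}\cap B_r\neq\emptyset]-q(t)br^d\Big)\mu_n(\di r)\quad\mbox{for a.e.\ }t>s.
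\]
The probability is at most $1\wedge q(t)br^d$, so the integrand is nonpositive. While $q(t)>0$, define $R$ by $q(t)bR^d=2$, and note that $R\geq cn^{-1/\alpha}$. For $r>R$ the integrand is at most $-\frac12q(t)br^d$. So (\ref{H}) gives $q'\leq-\frac12bqH_n(R)\leq-cq^{1+\alpha/d}$, and the claim follows by integration.
\end{proof}

Fix $T>1$ and $L\geq3$, on which constants may now depend. Set
\[
h_k:=2^{-k},\qquad\eta_k:=2^{-k/(3d+3\alpha)},\qquad\kappa_K:=\eta_K+\sum_{k\geq K}(1+k^2)\eta_k.
\]
Call an event, and any jump that it causes, \emph{$k$-large} if its time is in $[-T,T]$, its radius exceeds $\eta_k$, and its ball meets $B_L$. A \emph{stretch} is the part of a path in $W_n$ between two split times with real parts in $[-T,T]$.

\begin{lemma}[Motion between large events]\label{L:stretch}
There are measurable sets $E^n_K$ with $\lim_{K\to\infty}\inf_n\P[E^n_K]=1$ on which the following statements hold, provided that $\kappa_K<1/2$.
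\begin{enumerate}
\item Any two $K$-large events are more than $h_K$ apart in time.
\item If a stretch of duration at most $h_K$ visits $B_{L-2}$ and has no $K$-large jump, then its endpoints are at Euclidean distance at most $2\kappa_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{H}), the $k$-large events occur at rate $b\int_{(\eta_k,\infty)}(L+r)^d\mu_n(\di r)\leq C\eta_k^{-d-\alpha}$. Let $A_k$ be the statement that any two of them are more than $2h_k$ apart in time. It fails with probability at most $Ch_k\eta_k^{-2d-2\alpha}=C2^{-k/3}$.

Let $M^{y,t}(u)$ be the sum of those jumps of $\pi^n_{y,t}$ during $(t,t+u]$ that are caused by events of radius at most $\eta_k$. For fixed $(y,t)$, this is a symmetric compound Poisson process, independent of the events up to time $t$. Since $\cosh a-1\leq a^2$ for $|a|\leq1$, its coordinates satisfy
\[
\E\exp\big(\pm M^{y,t}_i(2h_k)/\eta_k\big)\leq\exp\Big(2h_k\eta_k^{-2}b\int_{(0,\eta_k]}r^{d+2}\mu_n(\di r)\Big)\leq\exp(Ch_k\eta_k^{-\alpha})\leq C.
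\]
Let $A'_k$ be the statement that
\[
\sup_{u\leq2h_k}|M^{y,t}(u)|\leq k^2\eta_k\quad\mbox{for all }t\in h_{k+1}\Z\cap[-T,T]\mbox{ and }y\in\xi_{t-h_{k+1},t}\cap B_L.
\]
By Doob's inequality and Lemma~\ref{L:dens}, it fails with probability at most $Ch_k^{-1-d/\alpha}e^{-k^2/\sqrt d}$. Let $E^n_K$ be the set on which $A_k$ and $A'_k$ hold for all $k\geq K$. Both bounds are summable and (i) is clear, so it remains to prove (ii). We first show the following on $E^n_K$.
\begin{itemize}
\item[($\ast$)] A path that starts at the centre $x\in B_{L-1}$ of an event at time $s\in[-T,T]$ stays within distance $\kappa_K$ of $x$ up to time $(s+h_K)\wedge T$, as long as it has made no $K$-large jump.
\end{itemize}
Let $t_k$ be the point of $h_k\Z$ in $[s+h_k,s+2h_k)$. The intervals $S_k:=(t_{k+1},t_k]$ with $k\geq K$ are disjoint and cover $(s,s+h_K]$. Moreover $S_k\subset(s,s+2h_k)$, and at the split time $t_{k+1}+$ the path lies in $\xi_{t_{k+1}-h_{k+1},t_{k+1}}$.

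We use induction over the jumps. Consider a jump to which ($\ast$) applies, and assume that all earlier positions are within $\kappa_K$ of $x$, and so lie in $B_L$. All jumps up to and including this one are caused by events that meet $B_L$, and whose radii are therefore at most $\eta_K$. Among these jumps, those in $S_k$ with radius at most $\eta_k$ have a sum of norm at most $k^2\eta_k$, by $A'_k$. By $A_k$, there is at most one other jump in $S_k$. Let $k_1<k_2<\cdots$ be the indices for which there is one, and let $r_i>\eta_{k_i}$ be its radius. Both $S_{k_i}$ and $S_{k_{i+1}}$ lie in $(s,s+2h_{k_i})$, so $A_{k_i}$ forces $r_{i+1}\leq\eta_{k_i}$. Hence $\sum_ir_i\leq\eta_K+\sum_{k\geq K}\eta_k$. The total displacement is at most $\kappa_K$, which proves ($\ast$).

Now let $p_0,\ldots,p_l$ be the successive positions of a stretch as in (ii), where we may assume $l\geq1$. Any of its jumps that starts or ends in $B_L$ has size at most $\eta_K\leq\kappa_K$. We claim that $p_1\in B_{L-1}$. This is clear if $p_0\in B_{L-2}$. Otherwise $p_j\in B_{L-2}$ for some $j\geq1$. Let $i\geq1$ be minimal with $p_i\in B_{L-1}$. Then $i\leq j$, and ($\ast$) gives $|p_{i-1}-p_j|\leq2\kappa_K<1$. Thus $p_{i-1}\in B_{L-1}$, and so $i=1$. Applying ($\ast$) from $p_1$ now gives $|p_l-p_0|\leq2\kappa_K$.
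\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trees}]
Choose the metric $\rho$ on $\X$ so that it is bounded by the Euclidean metric on $\R^d$. Fix $T>1$ and $\eps>0$, and put $O:=\{(x,y,z):\rho(x,y)\wedge\rho(y,z)>\eps\}$. Take $L\geq3$ so large that each connected component of $\R^d\setminus B_{L-2}$ has $\rho$-diameter at most $\eps$.

First fix $n$. A stretch that uses no event meeting $B_L$ is either constant or stays in one such component. Almost surely only finitely many events meet $B_L$ during $[-T,T]$, so $\De^3_{T,\de}(W_n)\cap O=\emptyset$ for small $\de$. By Theorem~\ref{T:comp} below, $\Wi_n$ is almost surely compact. It is a random variable: the paths are jointly measurable in $P_n$ and their starting point, so the measurable projection theorem applies to the condition that $W_n$ meets a given open set.

Next take $K$ with $2\kappa_K<\eps\wedge1$ and work on $E^n_K$. Consider a stretch of duration at most $h_K$ without $K$-large jumps. If it visits $B_{L-2}$, then Lemma~\ref{L:stretch}~(ii) applies. If not, it stays in one component of $\R^d\setminus B_{L-2}$, since for $d=1$ a jump across $B_{L-2}$ is $K$-large. In both cases its endpoints are within $\rho$-distance $\eps$. A triple in $\De^3_{T,h_K}(W_n)\cap O$ would thus require two $K$-large events within time $h_K$, which Lemma~\ref{L:stretch}~(i) excludes.

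By (\ref{conv}), three strictly ordered points on the graph of a J1 limit are limits of three ordered points on the approximating graphs. Since $O$ is open, it follows that $\De^3_{T-1,h_K/2}(\Wi_n)\cap O=\emptyset$ on $E^n_K$. As $T$ and $\eps$ are arbitrary, letting $K\to\infty$ shows that $(\Wi_n)$ avoids all triples with $x\neq y\neq z$. The space $\X$ is compact, so Theorem~\ref{T:tight} completes the proof.
\end{proof}

\section{Proofs of the tightness criteria}\label{S:proofs}

\subsection{Compactness criteria}

We use the following standard facts; see \cite[Lemmas 3.1--3.3]{FSb}.

\begin{lemma}[The Hausdorff topology]\label{L:Haus}
Let $E$ and $E'$ be metrisable.
\begin{enumerate}
\item A subset of $\Ki_+(E)$ is precompact if and only if all its members lie in one compact subset of $E$.
\item If $K_n\to K$ in $\Ki_+(E)$, then each point of $K$ is a limit of points $a_n\in K_n$. Moreover, every sequence $a_n\in K_n$ is precompact, with all its cluster points in $K$.
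\item A continuous map $E\to E'$ induces a continuous map $\Ki_+(E)\to\Ki_+(E')$.
\end{enumerate}
\end{lemma}

By (i), a family of $\Ki_+(E)$-valued random variables is tight if and only if
\begin{equation}\label{tightC}
\forall\eta>0\ \exists\mbox{ compact }\Ci\subset E\mbox{ such that }\sup_\ga\P[\Ai_\ga\not\subset\Ci]\leq\eta.
\end{equation}
In particular, a deterministic family of singletons is tight precisely when its union is precompact.

To treat Theorems \ref{T:ctight} and \ref{T:tight} together, set $\Pi_2:=\Pi_{\rm c}(\X)$, $\Pi_3:=\Pi(\X)$, and
\[
\phi_2(x,y):=\rho(x,y),\qquad\phi_3(x,y,z):=\inf\{\rho(y,y'):y'\in\seg{x,z}\}.
\]
Since the betweenness is proper, $\phi_3$ is continuous and vanishes exactly when $y\in\seg{x,z}$. In this notation, \cite[Thms 1.11 and 1.12]{FSa} read as follows.

\begin{theorem}[Precompact sets of paths]\label{T:comp}
For $k\in\{2,3\}$, a set $\Ci\subset\Pi_k$ is precompact in $\Pi_k$ if and only if, for all $T,\eps>0$, the set $R_T(\Ci)$ is precompact in $\X$ and there is a $\de>0$ with $\De^k_{T,\de}(\Ci)\cap\{\phi_k\geq\eps\}=\emptyset$.
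\end{theorem}

\begin{lemma}[Two merging jumps]\label{L:step}
For $x,y,z\in\X$, let $\pi_n\in D_{[0,\infty)}(\X)$ equal $x$ on $[0,1)$, $y$ on $[1,1+1/n)$, and $z$ afterwards. Then $\Ci:=\{\pi_n:n\geq1\}$ is precompact in $\Pi(\X)$ if and only if $y\in\seg{x,z}$.
\end{lemma}

\begin{proof}
For $T>1$ and all $\de>0$, the set $\De^3_{T,\de}(\Ci)$ contains $(x,y,z)$. In each of its other elements, the middle entry equals one of the outer entries. Now apply Theorem~\ref{T:comp}.
\end{proof}

\subsection{Tightness criteria}

\begin{proof}[Proof of Theorems \ref{T:ctight} and \ref{T:tight}]
Take $k=2$ or $k=3$, respectively. Suppose that the family is tight. Given $\eta>0$, choose $\Ci$ as in (\ref{tightC}). Theorem~\ref{T:comp} shows that the closure of $R_T(\Ci)$ can serve as $K$ in (\ref{cc}). It also shows that for $O=\{\phi_k\geq\eps\}$ and small $\de$, the supremum in (\ref{avoid}) is at most $\eta$. So (\ref{avoid}) holds for this $O$ and all $T,\eps>0$. Every compact subset of $\{\phi_k>0\}$, and in particular every point, lies in the interior of such a set. This proves necessity and the last statement of Theorem~\ref{T:tight}.

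Conversely, assume (\ref{cc}) and that each point of $\{\phi_k>0\}$ is avoided. Fix $\eta>0$. For each integer $T\geq1$, choose a compact $K_T\subset\X$ with
\[
\sup_\ga\P[R_T(\Ai_\ga)\not\subset K_T]\leq\eta2^{-T}.
\]
For $l\geq1$, the set $F_{T,l}:=K_T^k\cap\{\phi_k\geq1/l\}$ is compact. It is therefore covered by finitely many sets $O$ that satisfy (\ref{avoid}) for this $T$. By subadditivity there is a $\de(T,l)>0$ such that
\[
\sup_\ga\P\big[\De^k_{T,\de(T,l)}(\Ai_\ga)\cap F_{T,l}\neq\emptyset\big]\leq\eta2^{-T-l}.
\]
Let $\Ci$ consist of all $\pi\in\Pi_k$ such that $R_T(\{\pi\})\subset K_T$ and $\De^k_{T,\de(T,l)}(\{\pi\})\cap F_{T,l}=\emptyset$ for all $T,l\geq1$. Then $\De^k_{T,\de(T,l)}(\Ci)$ lies in $K_T^k\setminus F_{T,l}$, where $\phi_k<1/l$. By Theorem~\ref{T:comp}, the closure $\ov\Ci$ in $\Pi_k$ is compact. Summing our bounds gives $\P[\Ai_\ga\not\subset\ov\Ci]\leq2\eta$ for every $\ga$, which proves (\ref{tightC}).
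\end{proof}

\subsection{Test functions}

A test function need not map a segment onto a segment, so the next lemma does not follow at once from (\ref{conv}).

\begin{lemma}[Images of paths]\label{L:image}
If $f\colon\X\to\Y$ is a test function, then $\pi\mapsto f\circ\pi$ is continuous from $\Pi(\X)$ to $\Pi(\Y)$. Consequently $\Ai\mapsto f(\Ai)$ is continuous on $\Ki_+(\Pi(\X))$ and preserves tightness.
\end{lemma}

\begin{proof}
Let $\pi_n\to\pi$ and $\Ci:=\{\pi_n:n\geq1\}$. Fix $T,\eps>0$ and a compact $K\supset R_T(\Ci)$. Then $R_T(f(\Ci))\subset f(K)$. Writing $\phi_3^\Y$ for the function $\phi_3$ of $\Y$, the set
\[
\big\{(x,y,z)\in K^3:\phi^\Y_3(f(x),f(y),f(z))\geq\eps\big\}
\]
is compact, and $\phi_3>0$ on it because $f$ is a test function. By Theorem~\ref{T:comp} it misses $\De^3_{T,\de}(\Ci)$ for small $\de$. The same theorem now shows that $f(\Ci)$ is precompact. So we may assume that $f\circ\pi_n\to\pi'$, and must show that $\pi'=f\circ\pi$. Projecting (\ref{conv}) to the time axis gives $\hat I_{\pi'}=\hat I_\pi$.

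Fix $t\in I_\pi$ and choose $(x_n,s_n)\in\ov\pi_n$ converging to $(\pi(t-),t)$. Suppose that $t_n\in I_{\pi_n}$, $t_n\leq s_n$ and $t_n\to t$. Then $(\pi_n(t_n-),t_n)\preceq(x_n,s_n)$. By (\ref{conv}) and Lemma~\ref{L:Haus}~(ii), the points $(\pi_n(t_n-),t_n)$ form a precompact sequence, and each cluster point lies in $\ov\pi$, has time coordinate $t$, and precedes $(\pi(t-),t)$. Hence $\pi_n(t_n-)\to\pi(t-)$.

The convergence $f\circ\pi_n\to\pi'$ gives times $s'_n\to t$ with the corresponding property. Taking $t_n:=s_n\wedge s'_n$, which lies in $I_{\pi_n}$ for large $n$, we obtain $\pi'(t-)=\lim_nf(\pi_n(t_n-))=f(\pi(t-))$. The argument for $t+$ is symmetric. The last sentence of the lemma follows from Lemma~\ref{L:Haus}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:test}]
Assume (\ref{sep}), and let $(\Ai_\ga)$ satisfy (\ref{cc}) and have tight images. Given $y\notin\seg{x,z}$, choose $j$ as in (\ref{sep}) and put $F:=f_j\times f_j\times f_j$. By Theorem~\ref{T:tight}, $(f_j(\Ai_\ga))$ avoids $F(x,y,z)$. Since $F$ is continuous and $\De^3_{T,\de}(f_j(\Ai_\ga))=F(\De^3_{T,\de}(\Ai_\ga))$, the family $(\Ai_\ga)$ avoids $(x,y,z)$. It is therefore tight, again by Theorem~\ref{T:tight}.

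If (\ref{sep}) fails for $(x,y,z)$, take the paths $\pi_n$ of Lemma~\ref{L:step}. That lemma, applied in $\X$ and in each $\Y_j$, shows that $(\{\pi_n\})_{n\geq1}$ has tight images but is not tight. It clearly satisfies (\ref{cc}). This proves the first assertion.

Now let the $f_j$ be indexed by positive integers. Suppose that (\ref{sep}) holds, that $f$ is a closed embedding, and that $(\Ai_\ga)$ has tight images. Given $T,\eta>0$, choose compact $K_j\subset\Y_j$ with $\sup_\ga\P[R_T(f_j(\Ai_\ga))\not\subset K_j]\leq\eta2^{-j}$. The compact set $K:=f^{-1}(\prod_jK_j)$ verifies (\ref{cc}), so $(\Ai_\ga)$ is tight.

Conversely, suppose that $(f_j)$ determines tightness. Then (\ref{sep}) holds, and its case $x=z$ says that $f$ is injective. Assume that $f(x_n)$ converges. The constant paths $x_n$ in $D_{[0,\infty)}(\X)$ have precompact images under each $f_j$, so they form a precompact set. Hence $(x_n)$ has a convergent subsequence. A continuous injection between metrisable spaces with this property is a closed embedding.
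\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:M1}]
Linear functionals are test functions. If $y\notin\seg{x,z}$, then some linear $\ell$ satisfies $\ell(y)>\ell(x)\vee\ell(z)$, and by approximation we may take its coefficients rational. The family contains the coordinates, so it gives a closed embedding, and Theorem~\ref{T:test} applies.

Given $f_1,\ldots,f_m$, take a sequence of distinct points on a circle. Passing to a subsequence $m$ times, we can make each $f_j$ weakly monotone along it. Let $x,y,z$ be its first three terms. Then $f_j(y)$ is between $f_j(x)$ and $f_j(z)$ for all $j$, but $x,y,z$ are not collinear. Lemma~\ref{L:step} provides the required paths.
\end{proof}

\section{Proof of the bounds on the number of tests}\label{S:number}

By Theorem~\ref{T:test}, $N(\X)$ is the least $m\geq1$ for which some closed embedding $f\colon\X\to\R^m$ satisfies (\ref{J}). Recall that (\ref{J}) implies injectivity. For $J\subset\{1,\ldots,m\}$ we write $f_J:=(f_j)_{j\in J}$.

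We use the following facts about separable metrisable spaces, all of which can be found in \cite{HW41}. Dimension is monotone under inclusion and subadditive under products, and $\dim\R^d=\dim[0,1]^d=d$. A space has dimension at most $k$ if and only if each point has arbitrarily small open neighbourhoods whose boundaries have dimension at most $k-1$. In that case, each finite open cover has a finite open refinement in which no point lies in more than $k+1$ sets. A countable union of $F_\sigma$ sets of dimension at most $k$ has dimension at most $k$ (the \emph{sum theorem}). Finally, the set of points of $\R^m$ with at most $k$ rational coordinates has dimension at most $k$.

\subsection{Upper bounds}

The next proof adapts the Baire category proof of the Menger--N\"obeling embedding theorem \cite[Chapter~V]{HW41}. The case $e=0$ gives the general upper bound, and the other cases are needed for Theorem~\ref{T:number}~(iv).

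\begin{prop}[Generic test functions]\label{P:upper}
Let $k,e\geq0$ be integers, and let $\Y$ be locally compact, separable and metrisable with $\dim\Y\leq k$. Then $N(\Y\times[0,1]^e)\leq3k+2e+1$.
\end{prop}

\begin{proof}
Put $m:=3k+2e+1$ and $\ell_j(u):=\sum_{i=1}^ej^{i-1}u_i$ for $u\in\R^e$ and $1\leq j\leq m$. Any $e$ of these functionals are linearly independent. For $g\colon\Y\to\R^m$, call $(p,q,r,v,w)\in\Y^3\times\R^e\times\R^e$ a \emph{coincidence} if $p\neq q\neq r$ and
\begin{equation}\label{coin}
g_j(q)\in\big\{g_j(p)+\ell_j(v),\ g_j(r)+\ell_j(w)\big\}\qquad(1\leq j\leq m).
\end{equation}
We first construct a continuous $g$ without coincidences.

Give $\R^m$ the maximum norm and let $\rho$ be a metric for $\Y$. Fix compact sets $K_n\uparrow\Y$ and a continuous $g^0\colon\Y\to\R^m$ under which compact sets have compact preimages. Let $\Gi$ be the set of continuous $g$ such that $g-g^0$ is bounded. It is complete in the uniform metric. Let $\Gi_n$ consist of those $g\in\Gi$ that have no coincidence with
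\begin{equation}\label{level}
p,q,r\in K_n,\qquad\rho(p,q)\wedge\rho(q,r)\geq1/n,\qquad|v|\vee|w|\leq n.
\end{equation}
These conditions define a compact set, so $\Gi_n$ is open.

To see that $\Gi_n$ is dense, fix $g\in\Gi$ and $\eta>0$. Cover $K_n$ by finitely many nonempty relatively open sets $U_i$ of diameter less than $1/n$, on each of which $g$ oscillates by less than $\eta$, and such that no point lies in more than $k+1$ of them. Let $(\chi_i)$ be a subordinate partition of unity and pick $p_i\in U_i$. For vectors $a_i\in\R^m$ with $|a_i-g(p_i)|<\eta$, the function $g^a:=\sum_i\chi_ia_i$ is within $2\eta$ of $g$ on $K_n$. By Tietze's theorem it extends to an element of $\Gi$ within $2\eta$ of $g$. It thus suffices to show that for Lebesgue almost every $a=(a_i)$, the function $g^a$ has no coincidence satisfying (\ref{level}).

Suppose that it has one. Let $A_p,A_q,A_r$ be the supports of the probability vectors $(\chi_i(p))_i$, $(\chi_i(q))_i$ and $(\chi_i(r))_i$. Each has at most $k+1$ elements, and $A_q$ is disjoint from $A_p\cup A_r$. Pick $i_0\in A_q$, and let $J$ be the set of $j$ for which the first alternative in (\ref{coin}) holds. There are finitely many possibilities for $(A_p,A_q,A_r,i_0,J)$. Fix one of them, and fix $(a_i)_{i\neq i_0}$. The vector $a_{i_0}$ appears only on the left of (\ref{coin}), with the positive coefficient $\chi_{i_0}(q)$. Solving for it expresses $a_{i_0}$ as a smooth function of $v$, $w$ and the three probability vectors. These variables range within a manifold of dimension at most $3k+2e<m$, so $a_{i_0}$ lies in a null subset of $\R^m$. Fubini's theorem now shows that $\Gi_n$ is dense.

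By Baire's theorem there is a $g\in\bigcap_n\Gi_n$, and it has no coincidences. Define
\[
f_j(p,u):=g_j(p)+\ell_j(u)\qquad(p\in\Y,\ u\in[0,1]^e).
\]
Compact sets have compact preimages under $f$, so it remains to check (\ref{J}). Suppose that it fails for $x=(p,u+v)$, $y=(q,u)$ and $z=(r,u+w)$. Then (\ref{coin}) holds, so $p=q$ or $r=q$. By symmetry, assume $p=q$. Then $v\neq0$, and the set $J:=\{j:f_j(x)=f_j(y)\}=\{j:\ell_j(v)=0\}$ has at most $e-1$ elements. If also $r=q$, the same bound holds for its complement, which contradicts $m>2e-2$. So $r\neq q$. By linear independence, there is a $v'$ with $\ell_j(v')=g_j(q)-g_j(r)$ for all $j\in J$. Then $(r,q,r,v',w)$ is a coincidence, which is impossible.
\end{proof}

\subsection{Lower bounds}

We include the short proof of N\"obeling's projection theorem.

\begin{lemma}[Projections with interior]\label{L:Nob}
If $K\subset\R^m$ is compact and $\dim K\geq k\geq1$, then the projection of $K$ onto some set of $k$ coordinates has nonempty interior.
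\end{lemma}

\begin{proof}
Write $K_J$ for the projection onto the coordinates in $J$, and suppose that the claim fails. For $|J|=k$ and $a\in\Q^J$, the set $\{v\in\R^m:v_J+a\in K_J\}$ is then closed and nowhere dense. By Baire's theorem, some $v$ lies in none of these sets. Each point of $K-v$ has at most $k-1$ rational coordinates, so $\dim K\leq k-1$, a contradiction.
\end{proof}

All our lower bounds come from the following lemma.

\begin{lemma}[Discarding coordinates]\label{L:discard}
Let $f\colon\X\to\R^m$ be continuous and satisfy (\ref{J}). Assume that $\X$ contains uncountably many disjoint compact sets of dimension at least $k\geq0$. Then $k\leq m$, and some nonempty open subset of $\X$ admits a continuous injection into $\R^{m-k}$.
\end{lemma}

\begin{proof}
Since $f$ is injective, the case $k=0$ is clear, and $f$ embeds each of the given compact sets $K$. Let $k\geq1$. By Lemma~\ref{L:Nob}, for each $K$ there are a set $J$ of $k$ indices and a nonempty open box $Q\subset\R^J$ with rational corners such that $Q\subset f_J(K)$. There are only countably many pairs $(J,Q)$, so one pair serves for two disjoint sets $K$ and $K'$.

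The set $U:=f_J^{-1}(Q)$ is open and nonempty. For $y\in U$, the value $f_J(y)$ is attained both on $K$ and on $K'$, and hence at some $x\neq y$. If some $z\neq y$ satisfied $f_j(z)=f_j(y)$ for all $j\notin J$, then $(x,y,z)$ would violate (\ref{J}). Therefore $(f_j)_{j\notin J}$ is injective on $U$.
\end{proof}

\begin{prop}[General lower bound]\label{P:lower}
If $\X$ contains a compact set $K$ of dimension $d\geq1$, and a continuous $f\colon\X\to\R^m$ satisfies (\ref{J}), then $m\geq2d-1$.
\end{prop}

\begin{proof}
Let $V$ be the union of all relatively open subsets of $K$ of dimension less than $d$. By the Lindel\"of property and the sum theorem, $\dim V<d$. So the compact set $K':=K\setminus V$ is nonempty. If $U$ is open in $K$ and $\dim(U\cap K')<d$, then the sum theorem gives $\dim U<d$, so that $U\subset V$. Thus every nonempty relatively open subset of $K'$ has dimension $d$.

Since $\dim K'=d$, there is a $p\in K'$ all of whose sufficiently small open neighbourhoods in $K'$ have a boundary of dimension at least $d-1$. The spheres $\{x\in K':\rho(x,p)=r\}$ with small $r>0$ are therefore disjoint compact sets of dimension at least $d-1$. Lemma~\ref{L:discard}, applied to $K'$, gives a nonempty open subset of $K'$ that injects continuously into $\R^{m-d+1}$. This subset contains a compact set with nonempty interior in $K'$, which has dimension $d$. Hence $m-d+1\geq d$.
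\end{proof}

\subsection{Attainment of all values}

Let $\mathsf C$ be the Cantor set, and let $\mathsf Y$ be the triod formed by three unit intervals with one common endpoint. The case $k=1$, $e=0$ of the next lemma is a form of Moore's triod theorem \cite{Moo28}. The proof is the usual antipodal argument for non-embeddability.

\begin{lemma}[Products of triods]\label{L:triod}
Let $k,e\geq0$ and $n:=2k+e\geq1$. There is no continuous injection of $\mathsf Y^k\times[-1,1]^e\times\mathsf C$ into $\R^n$.
\end{lemma}

\begin{proof}
Divide the plane by three rays from the origin into sectors of angle $2\pi/3$. Define a continuous map $\theta$ from the closed unit disc to $\mathsf Y$ as follows: a point $w$ in the $i$-th sector goes to the point on the $i$-th leg whose distance from the centre equals the distance from $w$ to the union of the rays. For $w\neq0$, the points $w$ and $-w$ lie neither in the same sector nor both on the rays. Hence $\theta(w)\neq\theta(-w)$.

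On the closed unit ball of $\R^n=(\R^2)^k\times\R^e$, put $\psi(w_1,\ldots,w_k,u):=(\theta(w_1),\ldots,\theta(w_k),u)$. Then $\psi(w)\neq\psi(-w)$ for all $w\neq0$. Suppose that $h$ is an injection as in the statement. Fix $c\in\mathsf C$, and for $c'\in\mathsf C$ set
\[
F_{c'}(w):=h(\psi(w),c)-h(\psi(-w),c').
\]
On the unit sphere, $F_c$ is odd and has no zero. By Borsuk's theorem \cite{Bor33}, it is not null-homotopic as a map from the sphere to $\R^n\setminus\{0\}$. By uniform continuity, the same holds for $F_{c'}$ when $c'$ is close to $c$, and so $F_{c'}$ has a zero in the ball. Since we can take $c'\neq c$, this contradicts the injectivity of $h$.
\end{proof}

Let $\mathsf G$ be the Sierpi\'nski gasket. It is compact, has covering dimension one, and contains a copy of $\mathsf Y$ in each of its nonempty open subsets.

\begin{prop}[Exact values]\label{P:exact}
For integers $k,e\geq0$ with $k+e\geq1$, the space $\X_{k,e}:=\mathsf G^k\times[0,1]^e\times\mathsf C$ has dimension $k+e$, and $N(\X_{k,e})=3k+2e+1$.
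\end{prop}

\begin{proof}
The dimension is at most $k+e$, and the slice over each point of $\mathsf C$ contains a cube of that dimension. The upper bound on $N$ is Proposition~\ref{P:upper} with $\Y=\mathsf G^k\times\mathsf C$. Conversely, let a continuous $f\colon\X_{k,e}\to\R^m$ satisfy (\ref{J}). By Lemma~\ref{L:discard}, applied to the slices, some nonempty open subset of $\X_{k,e}$ injects continuously into $\R^{m-k-e}$. That subset contains a copy of $\mathsf Y^k\times[-1,1]^e\times\mathsf C$. Lemma~\ref{L:triod} gives $m-k-e\geq2k+e+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:number}]
(i) A space is Polish if and only if it has a closed embedding into $\R^\N$. By Theorem~\ref{T:test}, this gives necessity. For sufficiency, add to the coordinates of such an embedding the functions $\rho(\,\cdot\,,p)$, with $p$ in a countable dense set. The result is still a closed embedding. If $x\neq y\neq z$ and $p$ is close to $y$, then $\rho(y,p)<\rho(x,p)\wedge\rho(z,p)$, so (\ref{J}) holds.

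(ii) Closed subsets of $\R^m$ are locally compact, separable and finite dimensional. Conversely, if $\X$ has these properties, then $N(\X)\leq3\dim\X+1$ by Proposition~\ref{P:upper}. Since $\X$ is $\sigma$-compact, the sum theorem gives a compact subset of dimension $\dim\X$. The lower bound follows from Proposition~\ref{P:lower}, and is trivial in dimension zero.

(iii) The lower bound follows from (ii). Take $2d-1$ functionals as in the statement. They give a closed embedding. If $x\neq y\neq z$, then at most $d-1$ of them vanish at $y-x$ and at most $d-1$ vanish at $z-y$. So one of them vanishes at neither, and (\ref{J}) holds.

(iv) The cube gives $m=2d-1$. By Proposition~\ref{P:exact}, the spaces $\X_{k,d-k}$ with $0\leq k\leq d$ give $m=2d+1+k$. Only $m=2d$ remains.

For $d=1$, realise $\mathsf Y$ as the union of the segments from the origin to $(1,-1)$, $(-1,-1)$ and $(0,1)$. A point of the closed vertical leg shares its second coordinate with no other point of $\mathsf Y$. Each remaining point shares its first coordinate with no other point. So (\ref{J}) holds. Since $\mathsf Y$ does not embed in $\R$, we get $N(\mathsf Y)=2$.

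For $d\geq2$, let $\X$ be the disjoint union of $[0,1]^d$ and $\X_{1,d-2}$. Then $\dim\X=d$, and by restriction $N(\X)\geq N(\X_{1,d-2})=2d$. On each of the two parts, choose a continuous map to $\R^{2d}$ that satisfies (\ref{J}). Translate one of them so that, in each coordinate, the two parts have disjoint ranges. The combined map is injective. If $x\neq y\neq z$ are not all in the same part, then one of $x,z$ differs from $y$ in every coordinate, and the other differs from $y$ in at least one. Hence (\ref{J}) holds on $\X$, and $N(\X)=2d$.
\end{proof}

\begin{thebibliography}{BMSV06}

\bibitem[BCE06]{BCE06}
R.~Balan, P.~Casazza and D.~Edidin. On signal reconstruction without phase. \emph{Appl.\ Comput.\ Harmon.\ Anal.} 20 (2006), 345--356.

\bibitem[BMSV06]{BMSV06}
S.~Belhaouari, T.~Mountford, R.~Sun and G.~Valle. Convergence results and sharp estimates for the voter model interfaces. \emph{Electron.\ J.\ Probab.} 11 (2006), 768--801.

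\bibitem[Bor33]{Bor33}
K.~Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fund.\ Math.} 20 (1933), 177--190.

\bibitem[EK86]{EK86}
S.N.~Ethier and T.G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[FINR04]{FINR04}
L.R.G.~Fontes, M.~Isopi, C.M.~Newman and K.~Ravishankar. The Brownian web: characterization and convergence. \emph{Ann.\ Probab.} 32 (2004), 2857--2883.

\bibitem[FSa]{FSa}
N.~Freeman and J.M.~Swart. Skorokhod's topologies on path space. arXiv:2301.05637.

\bibitem[FSb]{FSb}
N.~Freeman and J.M.~Swart. Tightness criteria for random compact sets of cadlag paths. arXiv:2501.06930.

\bibitem[HW41]{HW41}
W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem[Jak86]{Jak86}
A.~Jakubowski. On the Skorokhod topology. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 22 (1986), 263--285.

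\bibitem[Kou16]{Kou16}
M.A.~Kouritzin. On tightness of probability measures on Skorokhod spaces. \emph{Trans.\ Amer.\ Math.\ Soc.} 368 (2016), 5675--5700.

\bibitem[Led16]{Led16}
S.~Ledger. Skorokhod's M1 topology for distribution-valued processes. \emph{Electron.\ Commun.\ Probab.} 21 (2016). arXiv:1509.02855.

\bibitem[Mit83]{Mit83}
I.~Mitoma. Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$. \emph{Ann.\ Probab.} 11 (1983), 989--999.

\bibitem[Moo28]{Moo28}
R.L.~Moore. Concerning triods in the plane and the junction points of plane continua. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA} 14 (1928), 85--88.

\bibitem[MRV19]{MRV19}
T.~Mountford, K.~Ravishankar and G.~Valle. A construction of the stable web. \emph{ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.} 16 (2019). arXiv:1803.06739.

\bibitem[Ste83]{Ste83}
Y.~Sternfeld. On the dimensions of projections of compact subsets of $\R^m$. \emph{Proc.\ Amer.\ Math.\ Soc.} 88 (1983), 735--742.

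\bibitem[Ste85]{Ste85}
Y.~Sternfeld. Dimension, superposition of functions and separation of points, in compact metric spaces. \emph{Israel J.\ Math.} 50 (1985), 13--53.

\bibitem[Whi02]{Whi02}
W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
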